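\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The ferromagnetic bias in Ising spin glass models:\\
exact results on universality and scaling corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rigorously how the $\pm J$ Ising spin glass depends on the fraction
$p$ of ferromagnetic bonds and on the bond occupation $p_b$. On the cubic
lattice our results hold at all temperatures and sizes, in an explicit region
that contains $p=0.7$. We prove that a change of $p$ is an exponentially
localised gauge-invariant perturbation, and that mean-square magnetic
correlations of distant regions are comparable to overlap correlations up to
logarithms. On the complete graph we prove that the critical cumulants $U_4$ and
$U_{22}$ are universal along the whole paramagnetic-glassy line, for every
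fixed $p_b$, and we compute the leading model-dependent scaling correction.
We do not obtain new numerical estimates of the three-dimensional exponents.
\end{abstract}

Universality in spin glasses is known mostly from simulations, which compare a
few models on small lattices. Hasenbusch, Pelissetto and Vicari
\cite{HPV1,HPV2} compared the three-dimensional $\pm J$ model at $p=1/2$, at
$p=0.7$, and with bond occupation $p_b=0.45$. They found common limits for the
quartic cumulants, approached with a correction exponent $\omega=1.0(1)$. The
most precise estimates known to us are now $\nu=2.562(42)$, $\eta=-0.3900(36)$
and $\omega=1.12(10)$, obtained at $p=1/2$ \cite{Janus}. They are extended to
the rest of the paramagnetic-glassy line, $|p-1/2|<0.268$ \cite{HPPV}, by the
hypothesis that the ferromagnetic bias is irrelevant. This hypothesis goes back
to replica mean-field theory \cite{Toulouse}. One also expects that, for
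$p\ne1/2$, magnetic observables have no critical behaviour beyond that induced
by the overlap; see \cite{PPV} for numerical evidence in two dimensions.

Rigorous results at a spin glass critical point are recent and concern the
Sherrington--Kirkpatrick (SK) model with $N$ spins. Du and Huang determined the
scale \cite{DH1} and the limiting law \cite{DH2} of the overlap for centred
Gaussian couplings. Pei \cite{Pei} transferred this law to bounded
\emph{symmetric} distributions, with an error $O(N^{-2/3})$ for bounded
observables. For biased couplings the fluctuations of the free energy have been
studied \cite{DK}, but we know of no theorem on the critical overlap.

Here we prove two theorems on the bias. The first concerns the cubic-lattice
models of \cite{HPV1}. It establishes the locality property on which the
renormalisation-group (RG) argument for irrelevance rests, and it fixes the
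magnetic exponent in terms of $\eta$. The second concerns the same family of
distributions on the complete graph. It proves universality for every bias
short of the multicritical one, identifies the $N^{-2/3}$ term, and reduces
the error to $O(N^{-1})$. These results fall short of a proof of universality
in three dimensions: we do not show that the overlap exponents at two values of
$p$ are equal, and we do not improve the error bars of \cite{Janus}.

The model has Hamiltonian $H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y$,
with $\sigma_x=\pm1$ and independent couplings of law
\begin{equation}
P(J)=p_b\,p\,\delta(J-1)+p_b(1-p)\,\delta(J+1)+(1-p_b)\,\delta(J).
\label{law}
\end{equation}
We take $0<p<1$ and $0<p_b\le1$, and call $\theta=2p-1$ the bias. Thermal and
disorder averages are written $\langle\cdot\rangle$ and $[\cdot]$. The overlap
correlation function is $G(x-y)=[\langle\sigma_x\sigma_y\rangle^2]$, and
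$\chi=\sum_xG(x)$. With two replicas and
$\mu_k=\langle(\sum_x\sigma^1_x\sigma^2_x)^k\rangle$, the quartic cumulants are
\[
U_4=\frac{[\mu_4]}{[\mu_2]^2},\qquad U_{22}=\frac{[\mu_2^2]}{[\mu_2]^2}-1 .
\]
We begin with the periodic cubic lattice $\Lambda$ of side $L\ge4$ and volume
$V=L^3$, with distances $d$ in the maximum norm. For sets of sites $A,B$ let
$M_A=\sum_{x\in A}\sigma_x$ and $G_{AB}=\sum_{x\in A,\,y\in B}G(x-y)$. With
$M=M_\Lambda$, the linear and nonlinear magnetic susceptibilities are
\[
\chi_m=\frac{[\langle M^2\rangle]}{V},\qquad
\chi_{\rm nl}=\frac{3[\langle M^2\rangle^2]-[\langle M^4\rangle]}{V}.
\]
At $p=1/2$ gauge symmetry gives $\chi_m=1$, $\chi_{\rm nl}=6\chi-4$, and
$[\langle M_AM_B\rangle^2]=G_{AB}$ for disjoint $A,B$. These identities are
lost when $p\ne1/2$.

Let us recall two known tools. The first is Nishimori's gauge transformation
\cite{Nish}, in the form in which the bias becomes an extra replica
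\cite{GHLB}. Take independent fair signs $\tau_x$ and put
$Y_{xy}=J_{xy}\tau_x\tau_y$ and $s_x=\tau_x\sigma_x$. A function of the
couplings is gauge invariant if it is unchanged by $J\mapsto Y$ for every
$\tau$. With respect to the law (\ref{law}) at $p=1/2$, the couplings $Y$ have
density
\begin{equation}
\rho(Y)=2^{-V}\sum_\tau\prod_e(1+\theta Y_e\tau_e),
\label{rho}
\end{equation}
where $\tau_e=\tau_x\tau_y$ for $e=\langle xy\rangle$. Given $Y$, the fields
$s$ and $\tau$ are independent Ising configurations with couplings $Y$, at
inverse temperatures $\beta$ and $\beta_N=\operatorname{artanh}\theta$. We
write $E_Y$ for the average over $\tau$ given $Y$, and define the positive
semidefinite matrices
\[
K_{xy}=E_Y(\tau_x\tau_y),\qquad \Gamma_{xy}=\langle s_xs_y\rangle .
\]
Then $G(x-y)=[\Gamma_{xy}^2]$, while $K$ does not depend on $\beta$.

The second tool is the information-percolation inequality of Polyanskiy and Wu
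\cite[Theorem 2]{PW}; see also \cite{AB}. For any set of bonds $W$, the
conditional mutual information satisfies
\begin{equation}
I(\tau_A;\tau_B\,|\,Y_W)\le \ln2\sum_{x\in A}
P_w(x\leftrightarrow B\hbox{ using bonds of }W),\qquad w=p_b\theta^2 .
\label{PW}
\end{equation}
Here $\tau_A=(\tau_x)_{x\in A}$, and $P_w$ is bond percolation with parameter
$w$. The case $p_b<1$ follows from $p_b=1$ by conditioning on the occupied
bonds. If $w$ is below the percolation threshold $p_c$ of $\mathbb Z^3$, the
probability that a cluster reaches distance $r$ decays exponentially in $r$
\cite{Men,AiBa}. Counting paths gives $p_c\ge1/5$. The condition $w<p_c$
therefore holds for $0.277\le p\le0.723$ and every $p_b$, which includes the
three models of \cite{HPV1}. With the numerical value $p_c=0.2488$ \cite{LZ}
it holds for $|p-1/2|\le0.249$.

\medskip\noindent{\bf Theorem 1.} {\it Let $p_b(2p-1)^2<p_c$. There are positive
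constants $c,C,\kappa$, depending only on $p$ and $p_b$, such that the
following holds for all $\beta$ and $L$.

(a) There are gauge-invariant functions $S_e(J)$ of zero mean, independent of
$\beta$, such that every gauge-invariant observable $O(J)$ satisfies
\begin{equation}
\partial_p[O]=\sum_e[O\,S_e].
\label{score}
\end{equation}
For each $r\ge2$ there is a gauge-invariant $S_e^{(r)}$, depending only on the
couplings within distance $r$ of $e$, with
$[(S_e-S_e^{(r)})^2]\le Ce^{-\kappa r}$. Moreover $[S_e^2]=O(\theta^6)$ as
$\theta\to0$, uniformly in $L$.

(b) If $d(A,B)\ge C\ln L$, then
\begin{equation}
c\,G_{AB}-1\le[\langle M_AM_B\rangle^2]\le C(\ln L)^6\,G_{AB}+1 .
\label{block}
\end{equation}

(c) We have $c\le\chi_m\le C$ and
\begin{equation}
|\chi_{\rm nl}-6\chi_K+3C_K|\le C,\qquad
c\,\chi\le\chi_K\le C(\ln L)^6\chi ,
\label{nl}
\end{equation}
where $\chi_K=[\tr(K\Gamma K\Gamma)]/V$ and
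$C_K=[\langle(s\cdot Ks)^2\rangle-\langle s\cdot Ks\rangle^2]/V\ge0$.}

\medskip\noindent{\it Proof.} Constants may change from line to line. We first
derive the clustering properties of $\tau$. By Pinsker's inequality, if
$|f|,|g|\le1$, the mean square of the $E_Y$-covariance of $f(\tau_A)$ and
$g(\tau_B)$ is at most $2I(\tau_A;\tau_B|Y)$. For $|A|\le4$, (\ref{PW}) gives
\begin{equation}
[\,|E_Y(fg)-E_Y(f)E_Y(g)|\,]\le Ce^{-\kappa d(A,B)} .
\label{cov}
\end{equation}
Odd moments of $\tau$ vanish, so $[|K_{xy}|]\le Ce^{-\kappa d(x,y)}$. Consider
next the fourth cumulant
\[
K^{(4)}=E_Y(\tau_1\tau_2\tau_3\tau_4)-K_{12}K_{34}-K_{13}K_{24}-K_{14}K_{23}.
\]
Four sites of diameter $\ell$ can be split into two groups at distance at least
$\ell/3$. Then $K^{(4)}$ is the covariance of the spin products of the two
groups, minus terms that each contain a factor $K$ joining the groups. Hence
$[|K^{(4)}|]\le Ce^{-\kappa\ell}$, and
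\begin{equation}
\sum_{x_1,x_2,x_3,x_4}[|K^{(4)}|]\le CV .
\label{K4}
\end{equation}

For (a), let $k_e$ be the mean of $\tau_e$ given all the couplings $Y$ except
$Y_e$. The density (\ref{rho}) is $1+\theta Y_ek_e$ times the density with $e$
removed. Differentiating one factor of (\ref{rho}) at a time gives
(\ref{score}), with
\[
S_e=\frac{2Y_ek_e}{1+\theta Y_ek_e}.
\]
The product $Y_ek_e$ is gauge invariant, and $S_e$ has zero mean given the other
couplings. Let $W$ consist of the bonds, other than $e$, lying within distance
$r$ of $e$. Define $S_e^{(r)}$ by replacing $k_e$ with the mean $k_e^{(r)}$ of
$\tau_e$ given $Y_W$. Let $A$ be the two ends of $e$, and $B$ the set of ends of
the bonds outside $W\cup\{e\}$, so that $d(A,B)\ge r-1$. Given $\tau_B$, the
couplings of these outer bonds are independent of $(\tau_A,Y_W)$. Pinsker's
inequality, data processing and (\ref{PW}) give
\[
[(k_e-k_e^{(r)})^2]\le2I(\tau_A;\tau_B|Y_W)\le Ce^{-\kappa r}.
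\]
Since $|\theta|<1$, $S_e$ is Lipschitz in $k_e$, and localisation follows. In
the same way $[k_e^2]$ is at most twice the $P_w$-probability that the ends of
$e$ are joined without using $e$. Such a path has at least three bonds, so this
probability is $O(w^3)=O(\theta^6)$.

Parts (b) and (c) rest on two-sided bounds for $K$ as a quadratic form. The
lower bound excludes any cancellation between the entries of $K$ and $\Gamma$,
which have both signs and are correlated. Colour the sites with seven colours,
so that neighbours differ. Given $Y$ and the spins of the other colours, the
$\tau_x$ of one colour are independent, with variances at least
$\cosh^{-2}(6\beta_N)$. For a real vector $h$, choose a colour that carries at
least one seventh of $|h|^2$. A variance is at least the mean conditional
variance, so for every $Y$
\begin{equation}
h\cdot Kh\ge c_0|h|^2,\qquad c_0=\tfrac17\cosh^{-2}(6\beta_N).
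\label{Klow}
\end{equation}
For the upper bound put $Z=\sum_{d(x,y)>r}|K_{xy}|\le V^2$, with $r=C\ln L$ so
large that $[Z]\le V^{-5}$. Bounding the operator norm by the largest absolute
row sum gives $\|K\|\le(2r+1)^3+Z$. In terms of submatrices, let
\[
T_{AB}=\tr(K_{AA}\Gamma_{AB}K_{BB}\Gamma_{BA})
=\|K_{AA}^{1/2}\,\Gamma_{AB}\,K_{BB}^{1/2}\|_{\rm HS}^2 .
\]
It lies between $c_0^2\|\Gamma_{AB}\|_{\rm HS}^2$ and
$\|K\|^2\|\Gamma_{AB}\|_{\rm HS}^2$. The squared Hilbert--Schmidt norm
$\|\Gamma_{AB}\|_{\rm HS}^2$ is at most $V^2$ and has mean $G_{AB}$. Thus, for
arbitrary $A$ and $B$,
\begin{equation}
c_0^2\,G_{AB}\le[T_{AB}]\le2(2r+1)^6G_{AB}+2/V .
\label{T}
\end{equation}
On the other hand, by (\ref{cov}),
\[
[\langle M_AM_B\rangle^2]=\sum_{x,x'\in A}\ \sum_{y,y'\in B}
[E_Y(\tau_x\tau_{x'}\tau_y\tau_{y'})\Gamma_{xy}\Gamma_{x'y'}]
=[T_{AB}]+O(V^4e^{-\kappa d(A,B)}).
\]
Together with (\ref{T}) this proves (b).

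For (c), write $M=\tau\cdot s$. Then $\chi_m=[\tr K\Gamma]/V$, which is at least
$c_0$ by (\ref{Klow}) and at most $\sum_y[|K_{xy}|]\le C$. Averaging over $\tau$
and using (\ref{K4}), we find
\begin{align*}
[\langle M^4\rangle]&=3[\langle(s\cdot Ks)^2\rangle]+O(V),\\
[\langle M^2\rangle^2]&=[\langle s\cdot Ks\rangle^2]
+2[\tr(K\Gamma K\Gamma)]+O(V).
\end{align*}
This is the first relation in (\ref{nl}). The second is (\ref{T}) with
$A=B=\Lambda$, since $\chi\ge1$. \hfill$\Box$

\medskip
The theorem assumes nothing about the transition, so it applies at $T_c$. If
$G_{AB}=L^{5-\eta+o(1)}$ there for two separated macroscopic regions, then
(\ref{block}) gives $[\langle M_AM_B\rangle^2]=L^{5-\eta+o(1)}$ with the same
$\eta$. By (\ref{nl}), $\chi_{\rm nl}\le C(\ln L)^6\chi$ at every temperature.
The reverse bound $\chi_{\rm nl}\ge c\chi$ follows whenever $\chi\to\infty$ and
$C_K=o(\chi)$. We have not proved this last condition. It is expected because
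$C_K$ is the susceptibility of an energy-like operator, and the specific-heat
exponent is about $-5.7$ \cite{Janus}.

Part (a) applies to all the overlap moments that enter $U_4$, $U_{22}$ and
$\xi/L$. It says that the path from $p=1/2$ to $p=0.7$ is generated by a
short-range operator with the symmetries of the unbiased model. Locality is the
essential point: (\ref{rho}) is gauge symmetric even for the pure ferromagnet.
In the usual RG picture, which remains an assumption, such an operator can only
shift the thermal and the irrelevant scaling fields and change normalisations.

On the complete graph this last step can be proved. Take $N$ sites with
couplings (\ref{law}), fix $p_b$, and impose
\begin{equation}
Np_b\tanh^2\beta=1,\qquad 2p-1=\lambda\tanh\beta,\qquad |\lambda|<1\hbox{ fixed}.
\label{line}
\end{equation}
This is the whole paramagnetic-glassy line of this graph, whose end points
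$\lambda=\pm1$ correspond to $p^*$ and $1-p^*$. We write
$\E(F)=[\langle F\rangle]$, and $\E_{\rm SK}$ for the same average when the
$\beta J_{ij}$ are centred Gaussians of variance $1/N$. For a set $S$ of
replicas let $q_S=N^{-1}\sum_i\prod_{a\in S}\sigma_i^a$. We also put
\[
u=N^{-1/3},\qquad x_{ab}=q_{ab}/u\quad(a\ne b),\qquad m_a=N^{1/2}q_a,
\]
and use the convention $q_{aa}=1$. For a function $f$ of $n$ replicas define
\[
Df=f\cdot\Big(\sum_{a<b\le n}x_{ab}^2-n\sum_{a\le n}x_{a,n+1}^2
+\frac{n(n+1)}2\,x_{n+1,n+2}^2\Big).
\]
Our input is the theorem of Du and Huang \cite{DH1} that, for some $c>0$ and all
large $N$,
\begin{equation}
\E_{\rm SK}(e^{c|x_{12}|})\le2,\qquad \E_{\rm SK}(x_{12}^2)\ge c .
\label{DH}
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it On the line (\ref{line}), every fixed
polynomial $f$ in the $x_{ab}$ satisfies
\begin{equation}
\E(f)=\E_{\rm SK}(f)+\frac{\delta(\lambda)}{2N^{2/3}}\,\E_{\rm SK}(Df)+O(N^{-1}),
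\qquad
\delta(\lambda)=2+\frac{\lambda^3(2-\lambda)}{(1-\lambda)^2}.
\label{main}
\end{equation}
The coefficient $\E_{\rm SK}(Df)$ is bounded. For $f=x_{12}x_{23}x_{31}$ it is
also bounded away from zero as $N\to\infty$.}

\medskip\noindent{\it Proof.} We use the following shorthand. Let $F$ depend on
replicas $1,\dots,n$. A sum over replica labels that multiplies $F$ inside $\E$
is first written for $\bar n\ge n$ replicas. By exchangeability, the choices of
$k$ distinct new labels give a factor $(\bar n-n)\cdots(\bar n-n-k+1)$, and we
then set $\bar n=0$. This defines a finite combination of ordinary replica
averages. Algebraic identities between such sums are polynomial in $\bar n$,
so they remain true at $\bar n=0$. For instance $\sum_a1=\sum_{a<b}1=0$ and
$Df=f\sum_{a<b}x_{ab}^2$.

Suppose that $\beta J_e$ is Gaussian with mean $\alpha_e$ and variance $v_e$,
and put $\sigma_e^a=\sigma_i^a\sigma_j^a$ for $e=\{i,j\}$. The standard
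differentiation formulas \cite{Tal}, which can be iterated, read
\begin{equation}
\frac{\partial\E(F)}{\partial\alpha_e}=\E\Big(F\sum_a\sigma_e^a\Big),\qquad
\frac{\partial\E(F)}{\partial v_e}=\E\Big(F\sum_{a<b}\sigma_e^a\sigma_e^b\Big).
\label{der}
\end{equation}
By Gronwall's inequality, the average of a nonnegative $F$ changes by a bounded
factor if $\sum_e(|\Delta\alpha_e|+|\Delta v_e|)=O(1)$. This transfers moment
bounds along the single-site interpolations used below. We write
$\epsilon^a=\sigma_N^a$ and $\epsilon^S=\prod_{a\in S}\epsilon^a$, and a
superscript minus means that site $N$ is left out of a sum. We first treat the
Gaussian model with $\alpha=\lambda/N$ and $v=N^{-1}+O(N^{-2})$ on every bond.
All estimates are uniform for $\lambda$ in compact subsets of $(-1,1)$.

{\it Moment bounds.} With $\|F\|_k=\E(|F|^k)^{1/k}$, we claim that for every $k$
\begin{equation}
\|x_{12}\|_k=O(1),\qquad\|m_1\|_k=O(1),\qquad
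\|q_S\|_4=O(N^{-1/2})\quad(|S|=3,4).
\label{mom}
\end{equation}
At $\lambda=0$ the first bound follows from (\ref{DH}) and the Gronwall remark.
For $\lambda\ne0$, thermal averages of overlaps are gauge invariant. We may
therefore use centred couplings, weighted by the Gaussian analogue of
(\ref{rho}),
\[
\rho=2^{-N}\sum_\tau\prod_e\exp\big(\alpha\beta J_e\tau_e/v-\alpha^2/2v\big).
\]
As in \cite{ALR}, its second moment is
\[
2^{-N}\sum_\tau\exp\Big(\frac{\alpha^2}{v}\sum_{i<j}\tau_i\tau_j\Big)
\le(1-N\alpha^2/v)^{-1/2},
\]
which is bounded because $N\alpha^2/v\to\lambda^2<1$. The Cauchy--Schwarz
inequality gives the first bound.

The mean $\alpha$ multiplies the Gibbs weight of the centred model by
$e^{\lambda m_1^2/2}$. In the centred model, a single replica is uniformly
distributed after the disorder average. For $\lambda\ge0$ the normalisation of
the new weight is at least one. Hence $\E(m_1^{2k})$ is at most the uniform
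average of $m_1^{2k}e^{\lambda m_1^2/2}$, which is bounded. For $\lambda<0$ the
weight decreases with $m_1^2$ and can only reduce these moments. This gives the
second bound.

For the third, multiply the mean and the variance of the couplings of site $N$
by $z\in[0,1]$. By (\ref{der}), each $z$-derivative inserts the factor
\begin{equation}
\lambda\sum_a\epsilon^aq_a^-+Nv\sum_{a<b}\epsilon^a\epsilon^bq_{ab}^- ,
\label{cav}
\end{equation}
whose terms are $O(u)$ in every norm $\|\cdot\|_k$. At $z=0$ the $\epsilon^a$
are independent fair signs. Since $|S|\ge3$, the average of
$\epsilon^S(q_S^-)^3$ and its first derivative vanish there. With
$y=\|q_S\|_4$, site symmetry, Taylor's formula and H\"older's inequality give
\[
y^4=\E(\epsilon^Sq_S^3)\le Cu^2(y+N^{-1})^3+CN^{-1}(y+N^{-1})^2 .
\]
As $u^2\le N^{-1/2}$, this forces $y=O(N^{-1/2})$.

{\it Elimination of the magnetisation.} Let $g$ be a polynomial in the
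$x_{ab}$. Now multiply only the \emph{mean} of the couplings of site $N$ by
$z\in[-1,1]$, and let $\varphi(z)$ be the average of $g\,m_b^-\epsilon^a$.
Reverse these couplings, together with the spin at $N$ in all replicas. This
leaves $g\,m_b^-$ unchanged and sends $z$ to $-z$, so $\varphi$ is odd. Each
$z$-derivative inserts $\lambda N^{-1/2}\sum_c\epsilon^cm_c^-$, so
$\varphi'''=O(N^{-3/2})$ by (\ref{mom}). It follows that
$\varphi(1)=\varphi'(1)+O(N^{-3/2})$. By site symmetry,
\begin{align*}
\E(g\,m_am_b)&=\E(g\,\epsilon^a\epsilon^b)+N^{1/2}\varphi(1)\\
&=\E(g\,q_{ab})+\lambda\sum_c\E(g\,\epsilon^a\epsilon^cm_c^-m_b^-)+O(N^{-1}).
\end{align*}
Insert $m_c^-=m_c-N^{-1/2}\epsilon^c$, do the same for $m_b^-$, and average over
the choice of the site. The cross terms contain $N^{-1/2}q_S$ with $|S|=1$ or
$3$, so they are $O(N^{-1})$ by (\ref{mom}). Moving the term $c=a$ to the left,
\begin{equation}
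(1-\lambda)\E(g\,m_am_b)=\E(g\,q_{ab})
+\lambda\sum_{c\ne a}\E(g\,q_{ac}m_cm_b)+O(u^3).
\label{stein}
\end{equation}
This can be iterated, because $g\,q_{ac}$ is $u$ times a polynomial. We obtain
successively
\begin{align*}
\E(g\,m_am_b)&=\delta_{ab}\,\frac{\E(g)}{1-\lambda}+O(u),\\
\E(g\,m_am_b)&=\frac{u\,\E(g\,x_{ab})}{(1-\lambda)^2}+O(u^2)\qquad(a\ne b),\\
\E(g\,m_a^2)&=\frac{\E(g)}{1-\lambda}
+\frac{\lambda u^2}{(1-\lambda)^3}\sum_{c\ne a}\E(g\,x_{ac}^2)+O(u^3).
\end{align*}
Summing (\ref{der}) over the bonds, and using $\sum_a1=\sum_{a<b}1=0$, gives
\[
\partial_\lambda\E(f)=\frac12\sum_a\E(fm_a^2)
=\frac{\lambda u^2}{(1-\lambda)^3}\E(Df)+O(u^3),\qquad
\partial_v\E(f)=\frac{N^{4/3}}2\E(Df).
\]
Applied to $Df$, these equations show that $\E(Df)=\E_{\rm SK}(Df)+O(u^2)$ in
all the Gaussian models considered. We now choose
\begin{equation}
v=N^{-1}+(2-\lambda^2)N^{-2}
\label{v}
\end{equation}
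and integrate from the SK model, first in $v$ and then in the mean at fixed $v$.
Since $\int_0^\lambda l(1-l)^{-3}dl=\lambda^2/(2(1-\lambda)^2)$, we obtain
(\ref{main}) for this Gaussian model, with
$\delta=2-\lambda^2+\lambda^2/(1-\lambda)^2$. This equals $\delta(\lambda)$.

{\it Passage to discrete couplings.} We use a mixture interpolation as in
\cite{Pei}, but expand in $t=\tanh\beta J_e$, which removes the two-replica
term. For the law (\ref{law}) on the line (\ref{line}), $[t]=\lambda/N$ and
$[t^2]=1/N$. For the Gaussian law with variance (\ref{v}),
\[
[t]=\frac\lambda N+O(N^{-2}),\qquad
[t^2]=\alpha^2+v-2v^2+O(N^{-3})=\frac1N+O(N^{-3}).
\]
For both laws, $[t^3]$ and $[t^4]$ are $O(N^{-2})$, while $[t^5]$ and
$[t^6e^{C|\beta J_e|}]$ are $O(N^{-3})$. The $k$th moments thus differ by
$O(N^{-2})$ for $k=1,3,4$, and by $O(N^{-3})$ for $k=2,5$. Let
$\langle\cdot\rangle_e$ be the thermal average with $e$ removed, and
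$\sigma_e^S=\prod_{a\in S}\sigma_e^a$. Then
\[
\langle F\rangle
=\frac{\langle F\prod_{a\le n}(1+t\sigma_e^a)\rangle_e}
{(1+t\langle\sigma_e\rangle_e)^n}
=\sum_{k=0}^5t^k\Big\langle F\sum_{|S|=k}\sigma_e^S\Big\rangle_e
+O\big(t^6e^{C|\beta J_e|}\langle|F|\rangle_e\big).
\]
Let each bond independently have the discrete law with probability $z$ and the
Gaussian law otherwise, and call the average $\E_z$. Its $z$-derivative is the
sum over $e$ of the differences between the two laws on $e$. The expansion also
shows that restoring one bond changes the average of any $F'$ by
$O(N^{-1})\E_z(|F'|)$. Using $\sum_e\sigma_e^S=(N^2q_S^2-N)/2$, we get
\[
|\partial_z\E_z(F)|\le C\max_{|S|\in\{1,3,4\}}\E_z(|F|q_S^2)+CN^{-1}\E_z(|F|).
\]
Since $q_S^2\le1$, Gronwall's inequality gives $\E_z(F)\le C\E_0(F)$ for
$F\ge0$. Hence $\E_z(|f|)=O(1)$ and $\E_z(|f|q_S^2)=O(N^{-1})$, by (\ref{mom})
and the Cauchy--Schwarz inequality. It follows that
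$\E_1(f)-\E_0(f)=O(N^{-1})$, which proves (\ref{main}).

{\it The coefficient.} It is bounded by (\ref{DH}). For the last claim we work
in the SK model, where site symmetry gives
$\E(q_{12}g)=\E(\epsilon^1\epsilon^2g)$. Write
$x_{ab}=x_{ab}^-+u^2\epsilon^a\epsilon^b$, and expand both sides to second order
in the cavity factor (\ref{cav}). Up to $O(u^3)$, the left side is the $z=0$
average of $ux_{12}g$. The right side is the same average of
$ux_{12}g+u^2(\partial g/\partial x_{12}+g\sum_{c\ne1,2}x_{1c}x_{c2})$.
Therefore
\[
\E_{\rm SK}\Big(\frac{\partial g}{\partial x_{12}}
+g\sum_{c\ne1,2}x_{1c}x_{c2}\Big)=O(u).
\]
For $g=x_{12}\sum_{a<b}x_{ab}^2$ this reads
$2\E_{\rm SK}(x_{12}^2)-2\E_{\rm SK}(D(x_{12}x_{23}x_{31}))=O(u)$. The lower
bound in (\ref{DH}) completes the proof. \hfill$\Box$

\medskip
The cumulants are $U_4=\E(x_{12}^4)/\E(x_{12}^2)^2$ and
$U_{22}=\E(x_{12}^2x_{34}^2)/\E(x_{12}^2)^2-1$. In the SK model the random
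thermal law of $x_{12}$ converges in distribution \cite{DH2}. Together with
(\ref{DH}), this gives limits $U_4^*$ and $U_{22}^*$. By Theorem~2, all the
models (\ref{line}) have these same limits. Any correction that decays more
slowly than $N^{-2/3}$ also has the same amplitude in all of them. The bias
first appears at order $N^{-2/3}$, and it does appear for every $\lambda\ne0$.
Its effect at that order is a pure shift of the thermal scaling field: up to
$O(N^{-1})$, the overlap moments are those of the SK model at
$\beta^2=1+\delta(\lambda)/N$. The dilution does not appear at that order.

In conclusion, we have proved several parts of the hypothesis that the
ferromagnetic bias is irrelevant. On the cubic lattice, for most of the
paramagnetic-glassy line and at every temperature, the bias is a short-range
gauge-invariant perturbation. It leaves the linear susceptibility bounded, and
the mean-square magnetic correlations have the exponent of the overlap. On the
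complete graph, the quartic cumulants are universal along the whole line and
for every fixed dilution, and the leading model-dependent correction is given
by (\ref{main}). The equality of the three-dimensional overlap exponents for
different $p$ and $p_b$ still rests on the RG and on the simulations of
\cite{HPV1,HPV2}.

\end{document}
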